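\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathcal L}
\newcommand{\orb}{\operatorname{Orb}}
\newcommand{\Span}{\operatorname{Span}}

\begin{document}

\title{A short proof of the characterization of hypercyclic subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset $C\not\subset\{0\}$ of a separable infinite dimensional Hilbert space is called hypercyclic if every operator $T$ for which $\{T^nx,\,n\geq 0,\,x\in C\}$ is dense has a dense orbit. We give a short and self-contained proof that this happens exactly when $C\setminus\{0\}$ is covered by finitely many vector annuli. Charpentier and Ernst proved this for finite dimensional sets, and for infinite dimensional sets under a codimension assumption. Our argument treats all sets at once and does not need that assumption. The same assumption is removed from their description of Bourdon--Feldman subsets.
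\end{abstract}

\maketitle

\section{Introduction}

A bounded operator $T$ on a Banach space is \emph{hypercyclic} if some vector $x$, then called hypercyclic for $T$, has a dense orbit $\orb(x,T):=\{T^nx,\,n\geq 0\}$. Throughout, $X$ is a Banach space and $H$ is a Hilbert space, both complex, separable and infinite dimensional. We write $\T$ for the unit circle, $\C^*:=\C\setminus\{0\}$, and $\orb(C,T):=\bigcup_{x\in C}\orb(x,T)$ for $C\subset X$. General background can be found in \cite{BM}.

It has long been known that hypercyclicity follows from conditions which look weaker. The density of $\orb(C,T)$ is enough when $C$ is finite, by Costakis \cite{Co} and Peris \cite{Pe}, and when $C=\T x$, by Le\'on and M\"uller \cite{LM}. Charpentier, Ernst and Menet \cite{CEM} replaced the circle by an annulus, and Li, Ruan and Yang \cite{LRY} recently carried that result over to F-spaces. In another direction, Bourdon and Feldman \cite{BF} showed that a somewhere dense orbit is dense. These theorems led Charpentier and Ernst to the following notions.

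\begin{definition}[\cite{CE}]
Let $C\subset X$ contain a non-zero vector. It is a \emph{hypercyclic subset} (resp.\ a \emph{Bourdon--Feldman subset}) if every $T\in\LL(X)$ for which $\orb(C,T)$ is dense (resp.\ somewhere dense) is hypercyclic. A \emph{vector annulus} is a set $\{cx,\,a\leq|c|\leq b\}$, where $x\in X$ and $0<a\leq b<\infty$.
\end{definition}

Their main theorem \cite[Theorem A]{CE} has two parts.
\begin{enumerate}
\item A finite dimensional set $C\subset H$ is a hypercyclic subset exactly when $C\setminus\{0\}$ is non-empty and covered by finitely many vector annuli.
\item A hypercyclic subset of $H$ contains no linearly independent sequence whose closed span has infinite codimension.
\end{enumerate}
This leaves out the \emph{almost overcomplete} sequences, all of whose subsequences have a closed span of finite codimension, and they asked the following.

\begin{question}[{\cite[Section 5]{CE}}]\label{Q1}
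Can an almost overcomplete sequence in $H$ be a hypercyclic subset?
\end{question}

Our aim is to give a short proof of their theorem. The proof yields the statement below, which contains both (1) and (2) and answers Question \ref{Q1} in the negative.

\begin{theoA}
An arbitrary set $C\subset H$ is a hypercyclic subset if and only if $C\setminus\{0\}$ is non-empty and covered by finitely many vector annuli.
\end{theoA}

The proof uses no earlier result of linear dynamics. Besides the theorems of Baire and Hahn--Banach, it relies on two textbook facts.
\begin{itemize}
\item[(F1)] Every proper closed subgroup of $\C^*$ lies in the kernel of a non-trivial character, that is, of a non-trivial continuous homomorphism $\C^*\to\T$.
\item[(F2)] A continuous map from a simply connected, locally path connected space into $\T$ can be written $e^{i\psi}$ with $\psi$ continuous and real valued.
\end{itemize}

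Let us say what is simplified and what is borrowed. In \cite{CE}, the ``only if'' part goes through hypercyclic scalar subsets of $\C^l$ and $\ell^2$, specially built bases, three inductive constructions on direct sums of bilateral shifts, and a conjugacy. We keep only one idea from there: some linear functional tends to $0$ or to $\infty$, without vanishing, along a sequence in $C$ (compare Lemma \ref{functional} with \cite[\S 3.3.1]{CE}). The rest is replaced by one explicit formula and one Baire argument. Our operator has the form $\lambda(1\oplus B)$, with $B$ Rolewicz's shift \cite{Ro}. Such operators are the classical examples of supercyclic operators whose adjoint has an eigenvalue \cite{He,GLM}. The point is to fit $B$ to the given sequence, and to choose both $\lambda$ and the line on which the first summand acts generically.

The ``if'' part is reduced in \cite{CE} to the case of one annulus. That case is the hardest result of \cite{CEM}, whose proof in turn uses \cite{LM}. We prove everything directly. The reduction rests, as in \cite{CE}, on Peris' connectedness idea \cite{Pe}, but a counting argument replaces the study of interiors of orbit closures. For one annulus we use a semigroup of scalars and a circle valued function. These tools come from \cite{LM} and also appear in \cite{CEM}, and combining them with characters and simple connectedness follows Shkarin \cite{Sh}; see also \cite{Ma} and \cite[Chapter 3]{BM}. By working in the whole group $\C^*$ we deal with moduli and arguments in a single step.

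As a complement, we obtain \cite[Theorem B]{CE} with no restriction on the set.

\begin{theoB}
An arbitrary set $C\subset H$ is a Bourdon--Feldman subset if and only if
\[
\emptyset\neq C\setminus\{0\}\subset\bigcup_{i=1}^N\Gamma_ix_i
\]
for some $x_1,\ldots,x_N\in H$ and some relatively compact subsets $\Gamma_1,\ldots,\Gamma_N$ of $\C^*$ such that each $\Gamma_i\T$ is nowhere dense.
\end{theoB}

Sections \ref{suff} and \ref{nec}, which are independent, contain the two halves of Theorem~A. Section \ref{appl} puts them together and derives Theorem~B. Section \ref{open} discusses what remains open.

\section{A sufficient condition: finitely many vector annuli}\label{suff}

This section is valid in any Banach space $X$. We fix $T\in\LL(X)$ and prove the following form of \cite[Theorem 2.1]{CE}.

\begin{theorem}\label{thm-suff}
Let $K\subset\C^*$ be compact and let $x_1,\ldots,x_N\in X$. If $\orb(\bigcup_iKx_i,T)$ is dense, then one of the $x_i$ is hypercyclic for $T$.
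\end{theorem}

Write $O(x)$ for the closure of $\orb(x,T)$. For $c\in\C^*$ and any polynomial $p$,
\[
O(cx)=cO(x),\qquad p(T)O(x)\subset O(p(T)x),\qquad y\in cO(x)\implies O(y)\subset cO(x).
\]
Moreover $KO(x)$ is closed for every compact $K\subset\C^*$. We use these facts freely. In particular, the assumption of the theorem reads
\begin{equation}\label{cover}
X=\bigcup_{i=1}^NKO(x_i).
\end{equation}
The first of our three lemmas is standard; the argument goes back to \cite{Bo,He}.

\begin{lemma}\label{poly}
If \eqref{cover} holds, then $X=\bigcup_{i}KO(p(T)x_i)$ for every polynomial $p\neq0$.
\end{lemma}

\begin{proof}
Suppose that $T-\lambda$ does not have dense range for some $\lambda\in\C$. Then $f\circ T=\lambda f$ for some non-zero $f\in X^*$, so the numbers $k\lambda^nf(x_i)$, with $k\in K$, $n\geq0$ and $i\leq N$, are dense in $\C$. This is impossible: they are bounded if $|\lambda|\leq1$, and the non-zero ones stay away from $0$ if $|\lambda|>1$. Factoring $p$, we deduce that $p(T)$ has dense range. By \eqref{cover}, this range lies in the closed set $\bigcup_iKO(p(T)x_i)$.
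\end{proof}

\begin{lemma}\label{one}
If \eqref{cover} holds, then $X=K'O(x_i)$ for some $i$ and some compact $K'\subset\C^*$.
\end{lemma}

\begin{proof}
If $x_i\in cO(x_j)$ with $i\neq j$ and $c\in\C^*$, we can drop $x_i$ from \eqref{cover} after replacing $K$ by $K\cup cK$. So we may assume that $x_i\notin\C^*O(x_j)$ whenever $i\neq j$. Put
\[
F_i:=KO(x_i),\qquad M_i:=\{y\in X,\ x_i\in\C^*O(y)\},\qquad M:=\bigcup_{i=1}^NM_i.
\]
If $M_i$ meets $F_j$, then $x_i\in\C^*O(x_j)$, so $i=j$. As the $F_j$ cover $X$, it follows that $M_i=M\cap F_i$ and that the $M_i$ are pairwise disjoint. Thus they partition $M$ into finitely many relatively closed sets.

Let $p\neq0$ be a polynomial. By Lemma \ref{poly}, each of the $N$ disjoint sets $M_i$ contains one of the $N$ vectors $p(T)x_1,\ldots,p(T)x_N$. Hence all these vectors belong to $M$.

The subset $\{p(T)x_i,\,p\neq0\}$ of $M$ is connected, being an increasing union of continuous images of the sets $\C^d\setminus\{0\}$. It contains $x_i\in M_i$, so it lies in $M_i\subset F_i$. The closed set $F_i$ is therefore equal to the closed linear span of $\orb(x_i,T)$. Since $X$ is not a finite union of proper subspaces, $F_i=X$ for some $i$.
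\end{proof}

\begin{lemma}\label{scalars}
If $X=KO(x)$ for some compact $K\subset\C^*$, then $X=O(x)$.
\end{lemma}

\begin{proof}
Let $G:=\{g\in\C^*,\ gx\in O(x)\}$. It is enough to prove that $G=\C^*$, for then $KO(x)\subset O(x)$. The set $G$ is closed in $\C^*$, contains $1$ and is stable under products. Moreover $\C^*=KG$, because $\C^*x\subset KO(x)$.

\smallskip
\emph{Step 1: $G$ is a group.} For $g\in G$, the compact set $gG\cap K^{-1}$ is non-empty, since $g^{-1}\in KG$. These sets have the finite intersection property, because $g_1\cdots g_rG\subset g_jG$ for $j\leq r$. Hence some $c$ lies in $gG$ for all $g\in G$. In particular $c\in G$. So for each $g\in G$ we have $c\in cgG$, that is, $g^{-1}\in G$.

By (F1), it remains to show that any character $\chi$ of $\C^*$ which equals $1$ on $G$ is trivial.

\smallskip
\emph{Step 2: a circle valued function.} Let $W:=\{p(T)x,\,p\neq0\}$. By Lemma \ref{poly}, $X=KO(y)$ for every $y\in W$. So $W=V\setminus\{0\}$, where $V:=\Span\orb(x,T)$ is dense in $X$. Define $\varphi:W\to\T$ by
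\[
\varphi(y):=\chi(c)\quad\text{whenever }y\in cO(x),\ c\in\C^*.
\]
Such a $c$ exists, even in $K$. To see that its choice is irrelevant, fix $d\in K$ with $x\in dO(y)$. Then $x\in dcO(x)$, so $(dc)^{-1}\in G$ and $\chi(c)=\chi(d)^{-1}$. The function $\varphi$ is continuous, since for closed $A\subset\T$ the set
\[
\varphi^{-1}(A)=W\cap\big(K\cap\chi^{-1}(A)\big)O(x)
\]
is closed in $W$. By definition, $\varphi(Ty)=\varphi(y)$ and $\varphi(cx)=\chi(c)$.

\smallskip
\emph{Step 3: lifting.} The set $W$ is open in the infinite dimensional normed space $V$, and it is simply connected. Indeed, it is path connected, and any loop is homotopic to a polygonal one, which contracts along segments to any point of $V$ outside its span. By (F2), $\varphi=e^{i\psi}$ with $\psi:W\to\R$ continuous and $\psi(x)=0$. Put $h(c):=\psi(cx)$. The functions
\[
y\mapsto\psi(Ty)-\psi(y)\qquad\text{and}\qquad(c,c')\mapsto h(cc')-h(c)-h(c')
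\]
are continuous on the connected sets $W$ and $\C^*\times\C^*$, with values in $2\pi\Z$, so they are constant. Hence $\psi(T^nx)=na$ for some $a\in\R$ and all $n\geq0$, and $h:\C^*\to\R$ is a homomorphism.

By continuity of $\psi$, the subgroup $h(G)$ of $\R$ lies in $\{na,\,n\geq0\}$, so $h(G)=\{0\}$. Then $h(\C^*)=h(KG)=h(K)$ is a bounded subgroup of $\R$. Thus $h=0$ and $\chi=e^{ih}=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-suff}]
Apply Lemma \ref{one}, then Lemma \ref{scalars}.
\end{proof}

\section{Necessity of the condition}\label{nec}

We now prove the converse in the Hilbert setting.

\begin{proposition}\label{prop-nec}
Let $C\subset H$. If $C\setminus\{0\}$ is not covered by finitely many vector annuli, then $\orb(C,T)$ is dense for some non-hypercyclic $T\in\LL(H)$.
\end{proposition}

It follows from two lemmas.

\begin{lemma}\label{functional}
Let $C\subset X$. If $C\setminus\{0\}$ is not covered by finitely many vector annuli, then there exist $f\in X^*$ and $(x_n)_{n\geq1}\subset C$ such that
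\begin{equation}\label{escape}
f(x_n)\neq0\text{ for all }n,\qquad\text{and}\qquad|f(x_n)|\to0\ \text{ or }\ |f(x_n)|\to\infty.
\end{equation}
\end{lemma}

\begin{lemma}\label{operator}
Let $f\in H^*$ and $(x_n)_{n\geq1}\subset H$ satisfy \eqref{escape}. Then there exist $T\in\LL(H)$ and $\lambda\in\C$ such that $f\circ T=\lambda f$ and $\{T^mx_n,\,m\geq0,\,n\geq1\}$ is dense in $H$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop-nec}]
The lemmas give $T$ with $\orb(C,T)$ dense. It is not hypercyclic, because $f\neq0$ maps each orbit to a geometric sequence, which is not dense in $\C$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{functional}]
Suppose first that $C$ lies in finitely many one dimensional subspaces. For one of them, say $\C x$, the set $\{c\in\C^*,\,cx\in C\}$ is not relatively compact in $\C^*$, and any $f$ with $f(x)=1$ will do.

Otherwise $C$ contains a sequence $(x_n)$ of pairwise linearly independent vectors. By Baire's theorem in $X^*$, given countably many non-zero vectors, some functional vanishes at none of them. So we can choose $g\in X^*$ with $g(x_n)\neq0$ for all $n$, and then $h\in X^*$ taking pairwise distinct values $t_n$ at the pairwise distinct vectors $x_n/g(x_n)$.

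If $(g(x_n))$ is not relatively compact in $\C^*$, or if $(h(x_n))$ is unbounded, then $g$ or $h$ satisfies \eqref{escape} along a subsequence. In the remaining case $(t_n)$ is bounded, and along a subsequence $t_n\to t$ with $t_n\neq t$. Take $f:=h-tg$. Then $f(x_n)=(t_n-t)g(x_n)$ is non-zero and tends to $0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{operator}]
Put $a_n:=f(x_n)$. Passing to a subsequence, we assume that $\big|\log|a_n|\big|\geq n^2$. Let $\Omega:=\{|\lambda|>1\}$ if $|a_n|\to0$, and $\Omega:=\{0<|\lambda|<1\}$ if $|a_n|\to\infty$.

\smallskip
\emph{Step 1: a family of operators.} Fix $e\in H$ with $f(e)=1$, and write $x_n=a_ne+y_n$ with $y_n\in Y:=\ker f$. Take $(d_n)$ dense in $Y$ and apply the Gram--Schmidt process to $y_1,d_1,y_2,d_2,\ldots$, skipping every vector which is in the span of the previous ones. This gives an orthonormal basis $(e_k)_{k\geq1}$ of $Y$ with $y_n\in\Span(e_1,\ldots,e_{2n})$. Define $B,S\in\LL(Y)$ by
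\[
Be_1=0,\qquad Be_{k+1}=2e_k,\qquad Se_k=\tfrac12e_{k+1}.
\]
Then $BS=I$, $\|S\|=1/2$, and $B^my_n=0$ for $m\geq2n$.

For every $u\in Y$ we have the topological direct sum $H=\C(e-u)\oplus Y$. For $\lambda\in\C$, let $T_{\lambda,u}$ act as $\lambda I$ on the first summand and as $\lambda B$ on the second. It depends continuously on $(\lambda,u)$, and $f\circ T_{\lambda,u}=\lambda f$. Since $x_n=a_n(e-u)+(a_nu+y_n)$,
\begin{equation}\label{formula}
T_{\lambda,u}^mx_n=a_n\lambda^m\,(e-u+B^mu)\qquad\text{for }m\geq2n.
\end{equation}

\smallskip
\emph{Step 2: choice of the parameters.} For a non-empty open set $U\subset H$, consider the open set
\[
P_U:=\{(\lambda,u)\in\Omega\times Y,\ T_{\lambda,u}^mx_n\in U\text{ for some }m,n\}.
\]
It suffices to show that $P_U$ is dense in $\Omega\times Y$. Indeed, Baire's theorem then gives a pair $(\lambda,u)$ lying in $P_U$ for all $U$ in a countable base of $H$, and we take $T=T_{\lambda,u}$.

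So fix $\lambda\in\Omega$ and $u\in\Span(e_k,\,k\geq1)$. As $U\not\subset Y$, it contains a vector $\alpha(e-u+v)$ with $\alpha\in\C^*$ and $v\in Y$. Put
\[
m_n:=\left\lfloor\frac{\log|\alpha/a_n|}{\log|\lambda|}\right\rfloor.
\]
By the choice of $\Omega$ and of the subsequence, $m_n\geq2n$ for large $n$, and we consider only such $n$. The $m_n$-th roots of $\alpha/a_n$ are $m_n$ equally spaced points on a circle centred at $0$, whose radius tends to $|\lambda|$. We can therefore choose $\lambda_n\to\lambda$ with $a_n\lambda_n^{m_n}=\alpha$. Let also $u_n:=u+S^{m_n}v$. Then $u_n\to u$, and $B^{m_n}u_n=v$ for large $n$, so that \eqref{formula} gives
\[
T_{\lambda_n,u_n}^{m_n}x_n=\alpha(e-u_n+v)\longrightarrow\alpha(e-u+v)\in U.
\]
Hence $(\lambda_n,u_n)\in P_U$ for large $n$, and $P_U$ is dense.
\end{proof}

\section{Applications: proofs of Theorems A and B}\label{appl}

\subsection{Hypercyclic subsets}

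\begin{proof}[Proof of Theorem A]
The ``only if'' part is Proposition \ref{prop-nec}. Conversely, if finitely many vector annuli cover $C\setminus\{0\}$, then $C\setminus\{0\}\subset\bigcup_{i=1}^NKx_i$ for some vectors $x_i$ and some compact $K\subset\C^*$. If $\orb(C,T)$ is dense, it remains dense after removing $0$, and $T$ is hypercyclic by Theorem \ref{thm-suff}.
\end{proof}

A finite union of vector annuli is compact and spans a finite dimensional space. This settles Question \ref{Q1}, and also recovers the result of \cite{CE} on separated sequences.

\begin{corollary}
Every hypercyclic subset of $H$ is finite dimensional and relatively compact. In particular, it contains no almost overcomplete sequence and no infinite separated sequence.
\end{corollary}

\subsection{Bourdon--Feldman subsets}

Here, and only here, we use a result of linear dynamics. It is the following form of the Bourdon--Feldman theorem \cite[Theorem 3.13]{BM}: \emph{if $T\in\LL(X)$ and $\orb(\T x,T)$ is somewhere dense, then $x$ is hypercyclic for $T$.} The next lemma is part of \cite[Theorem B]{CEM}, and we include a proof for completeness.

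\begin{lemma}\label{thin}
Let $R\subset(0,\infty)$ be compact and nowhere dense, and let $T\in\LL(X)$. If $\orb(R\T x,T)$ is somewhere dense, then $x$ is hypercyclic for $T$.
\end{lemma}

\begin{proof}
The set $Z:=\T\bigcap_{n\geq0}O(T^nx)$ is closed, and invariant under $T$ and under $\T$. The closure of $\orb(R\T x,T)$ is the union of the closed set $RZ$ and of the compact sets $R\T T^nx$, $n\geq0$. By Baire's theorem, $RZ$ has non-empty interior.

Given $\varepsilon>0$, write $R$ as a finite union of compact sets on each of which $\log$ varies by less than $\varepsilon$. For one of them, say $R'$, the set $R'Z$ has non-empty interior. This interior contains a point $r\zeta T^nx$ with $r\in R'$ and $\zeta\in\T$. It also contains $s\zeta T^nx$ for some $s\in(0,\infty)\setminus R$ with $|\log(s/r)|<\varepsilon$. Choose $r'\in R'$ with $s\zeta T^nx\in r'Z$, and put $g:=s/r'$. Then $0<|\log g|<2\varepsilon$ and $gT^nx\in Z$, whence $gZ\subset Z$.

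The closed semigroup $\{g>0,\ gZ\subset Z\}$ thus has elements different from $1$ and arbitrarily close to $1$. So it contains $(0,1]$ or $[1,\infty)$, and therefore contains $cR$ for some $c>0$. Hence $Z\supset cRZ$ has non-empty interior, and the Bourdon--Feldman theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $C$ be as in the statement and let $\orb(C,T)$ be somewhere dense. Then some $\orb(\Gamma_ix_i,T)$ is somewhere dense, and we apply Lemma \ref{thin} with $R$ the closure of $\{|\gamma|,\,\gamma\in\Gamma_i\}$.

Conversely, let $C$ be a Bourdon--Feldman subset. It is a hypercyclic subset, so by Theorem~A the set $C\setminus\{0\}$ is a finite union of sets $\Gamma e$, with $e\neq0$ and $\Gamma$ relatively compact in $\C^*$. Fix one of them. Choose $f\in H^*$ with $f(e)=1$, and define $B$, $S$ and the non-hypercyclic operators $T_{\lambda,u}$ as in the proof of Lemma \ref{operator}, from any orthonormal basis $(e_k)$ of $Y=\ker f$. Then $T_{\lambda,u}^me=\lambda^m(e-u+B^mu)$ for all $m$.

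Let $\Sigma:=\{z\in H,\,|f(z)|=1\}$ and let $U$ be an open set meeting $\Sigma$. Given $\lambda\in\T$ and $u\in\Span(e_k,\,k\geq1)$, write a point of $U\cap\Sigma$ as $\alpha(e-u+v)$ with $\alpha\in\T$ and $v\in Y$. Choose $m$-th roots $\lambda_m$ of $\alpha$ tending to $\lambda$, and put $u_m:=u+S^mv$. Then $u_m\to u$ and $T_{\lambda_m,u_m}^me\in U$ for large $m$. As before, Baire's theorem, now in $\T\times Y$, gives an operator $T=T_{\lambda,u}$ such that the closure of $\orb(e,T)$ contains $\Sigma$.

The closure of $\orb(C,T)$ then contains $\Gamma\Sigma=\Gamma\T e+Y$. Since $T$ is not hypercyclic, this set is nowhere dense in $H$, and so $\Gamma\T$ is nowhere dense in $\C$.
\end{proof}

\section{Open questions}\label{open}

Charpentier and Ernst also ask for a description of hypercyclic subsets beyond Hilbert spaces, which we do not obtain. In our proof of Theorem~A, the inner product serves only to build the shifts $B$ and $S$. Theorem~A therefore holds in every space which answers the following question.

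\begin{question}
For which separable Banach spaces does Lemma \ref{operator} remain true?
\end{question}

\end{document}
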